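\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bA{\mathbb{A}}\def\bB{\mathbb{B}}\def\bD{\mathbb{D}}\def\bF{\mathbb{F}}
\def\bG{\mathbb{G}}\def\bH{\mathbb{H}}\def\bI{\mathbb{I}}\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}\def\bN{\mathbb{N}}\def\bS{\mathbb{S}}\def\bT{\mathbb{T}}
\def\bW{\mathbb{W}}\def\bY{\mathbb{Y}}\def\bZ{\mathbb{Z}}
\def\bu{\boldsymbol{u}}\def\bv{\boldsymbol{v}}\def\bw{\boldsymbol{w}}
\def\bz{\boldsymbol{z}}\def\bn{\boldsymbol{n}}\def\bxi{\boldsymbol{\xi}}
\def\sB{\mathsf{B}}\def\sF{\mathsf{F}}\def\sL{\mathsf{L}}\def\sS{\mathsf{S}}
\def\tL{\tilde{\mathsf{L}}}
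\def\PD{\mathcal{S}_+}\def\GL{GL_+}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\title{On three-dimensional flows of thermo-viscoelastic Giesekus fluids\\ with an unbounded elastic modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For incompressible heat-conducting fluids of Giesekus type without stress diffusion, global weak solutions are known to exist when the elastic modulus $g$ is a bounded function of the temperature $\theta$. This excludes entropic elasticity, $g(\theta)=\mu\theta$, which is the standard law for polymers.

We prove large-data existence in three dimensions for every concave nondecreasing modulus, under growth conditions on the other coefficients that become void when $g$ is bounded. For $g(\theta)=\mu\theta$ it suffices that the viscosity is bounded, the relaxation rate is of order $1+\theta$, and the heat conductivity is of order $(1+\theta)^r$ with $r>1/2$. For bounded coefficients we improve the known total energy inequality to an equality, which holds locally if the domain is of class $C^{1,1}$.

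We also show that the growth conditions cannot simply be dropped: for $g(\theta)=\theta$ and constant coefficients, the known existence statement is false.
\end{abstract}

\section{Introduction}

We study the long-time, large-data solvability of the equations of an incompressible viscoelastic heat-conducting fluid. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $Q_T:=(0,T)\times\Omega$. With unit density and heat capacity, and without body forces, the system in $Q_T$ is
\begin{align}
\diver\bv=0,\qquad \partial_t\bv+\diver(\bv\otimes\bv)&=\diver\bT,\label{mom}\\
\partial_t\bB+\bv\cdot\nabla\bB&=\nabla\bv\,\bB+\bB(\nabla\bv)^T-\bH(\theta,\bB),\label{Beq}\\
\partial_te+\diver(e\bv)-\diver(\kappa(\theta)\nabla\theta)&=\bT:\bD.\label{eeq}
\end{align}
Here $\bv$ is the velocity, $\bD$ is the symmetric part of $\nabla\bv$, $\theta>0$ is the temperature, and $\bB=\bF\bF^T$ with $\det\bF>0$. The Cauchy stress, the relaxation term and the internal energy are
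\begin{gather*}
\bT=-\pi\bI+2\nu(\theta)\bD+2g(\theta)\bB,\qquad
\bH(\theta,\bB)=\tau(\theta)(\bB^2-\bB)+\alpha(\theta)(\bB-\bI),\\
e=\theta+g_e(\theta)\psi(\bB),\qquad g_e(\theta):=g(\theta)-\theta g'(\theta),\qquad \psi(\bB):=\tr\bB-3-\ln\det\bB,
\end{gather*}
where $\pi$ is the pressure. On $\partial\Omega$ we impose Navier's slip with $\gamma\ge0$ and thermal insulation,
\begin{equation}\label{bc}
\bv\cdot\bn=0,\qquad(\bT\bn+\gamma\bv)_{\rm tan}=0,\qquad\nabla\theta\cdot\bn=0.
\end{equation}
The initial data satisfy $\theta_0>0$ and $\det\bF_0>0$ almost everywhere, and
\begin{equation}\label{data}
\bv_0\in L^2_{\bn,\diver},\qquad\bF_0\in L^2(\Omega),\qquad e_0,\ \ln\theta_0\in L^1(\Omega),\qquad\ln\det\bF_0\in L^{3/2}(\Omega).
\end{equation}

Bul\'{\i}\v{c}ek, Los and Wo\'znicki \cite{BLW} obtained global weak solutions when all the material functions are bounded. Our aim is to remove the bound on $g$. We assume that
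\begin{equation}\label{Ag}
g\in C^2([0,\infty)),\qquad g\ge0,\qquad g\not\equiv0,\qquad g''\le0\le g',
\end{equation}
and that $\nu,\tau,\alpha,\kappa$ are continuous on $[0,\infty)$. We further assume that, for some $K\ge1$, $a,\beta\in[0,1]$ and $r\ge0$,
\begin{gather}
K^{-1}\le\nu\le K(1+\theta)^a,\quad K^{-1}\le\tau\le K(1+\theta),\quad 0\le\alpha\le K\tau,\quad K^{-1}\le\frac{\kappa}{(1+\theta)^r}\le K,\label{Acoef}\\
\nu\tau\ge K^{-1}(1+\theta)^\beta,\qquad\text{and}\qquad\int_1^\infty z^{-\beta}g'(z)\,dz<\infty\ \text{ if }\beta<1,\label{Aratio}\\
r>\max\{\tfrac32\beta-1,\ a+2\beta-\tfrac53\}.\label{Ar}
\end{gather}
Finally, to control the convective flux of the entropy, we require at least one of the conditions
\begin{equation}\label{Aalt}
\text{(i) } r>2\beta-1,\qquad\text{(ii) $g$ is affine},\qquad\text{(iii) }\inf\alpha>0.
\end{equation}
For $\beta=0$, the integral condition in \eqref{Aratio} says that $g$ is bounded, and $a=\beta=r=0$ is the setting of \cite{BLW}. For $\beta=1$, nothing is required of $g$ beyond \eqref{Ag}. Our results can be summarised as follows.

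\begin{thm*}
\emph{(A)} Under \eqref{data}--\eqref{Aalt}, problem \eqref{mom}--\eqref{bc} has a global weak solution. The total energy balance holds with equality if $\gamma=0$ or $\beta=0$. It holds locally if $a=\beta=0$ and $\Omega$ is of class $C^{1,1}$.

\emph{(B)} Let $\Omega$ be the unit ball, $g(\theta)=\theta$, $\nu=\tau=\kappa=1$ and $\alpha=0$. There are data satisfying \eqref{data} for which no weak solution with $\theta\in L^1(0,T;L^q(\Omega))$ exists, whatever $T>0$ and $q>3/2$.
\end{thm*}

The precise statements are Theorems~\ref{THMex} and~\ref{THMnon}. Part (A) covers, for example, the following orders of growth. The ranges in parentheses apply if $\inf\alpha>0$.
\[
\begin{array}{l|c|c|l}
g&\nu&\tau&\kappa\sim(1+\theta)^r\\\hline
\text{bounded}&1&1&r\ge0\\
O(\theta^{\beta'}),\ \beta'<\beta<\frac12\ \ (\beta<\frac23)&1&(1+\theta)^\beta&r\ge0\\
\mu\theta&1&1+\theta&r>\frac12\\
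\text{arbitrary}&1&1+\theta&r>1\ \ (r>\frac12)\\
\text{arbitrary}&1+\theta&1&r>\frac43
\end{array}
\]
The quotient $g/(\nu\tau)$ controlled by \eqref{Aratio} is the ratio of the polymer viscosity to the solvent viscosity. The dumbbell theory of polymers gives $g\propto\theta$ and $\tau\propto\theta/\nu$, which corresponds to $\beta=1$.

\subsection{Thermodynamical background}

The total energy is $E:=\frac12|\bv|^2+e$ and the entropy is $\eta:=\ln\theta-g'(\theta)\psi(\bB)$. Let a dot denote the material derivative, and put
\[
R(\theta,\bB):=\bH:(\bI-\bB^{-1})=\tau|\bB-\bI|^2+\alpha|\bB^{1/2}-\bB^{-1/2}|^2 .
\]
Smooth solutions satisfy $\dot\psi=2(\bB-\bI):\bD-R$, and \eqref{eeq} is then equivalent to
\begin{equation}\label{entr}
\dot\eta-\diver(\kappa\nabla\ln\theta)=\kappa|\nabla\ln\theta|^2+\frac{2\nu|\bD|^2+gR}{\theta}.
\end{equation}
Following Feireisl \cite{Fe} and \cite{BLW}, we replace \eqref{eeq} by the corresponding entropy inequality, together with the balance of $\int_\Omega E$.

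If $g$ is affine, $\ln\det\bB$ enters $\eta$ with a constant coefficient. Since it obeys its own equation $(\ln\det\bB)^{\cdot}=R-\tr\bH$, it can be removed from \eqref{entr}. We therefore set $(\hat\psi,\hat R):=(\tr\bB,\tr\bH)$ if $g$ is affine and $(\hat\psi,\hat R):=(\psi,R)$ otherwise, and
\begin{equation}\label{hat}
\hat\eta:=\ln\theta-g'(\theta)\hat\psi,\qquad
\hat\sigma:=\kappa|\nabla\ln\theta|^2+\frac{2\nu|\bD|^2+g_eR}{\theta}+g'\hat R .
\end{equation}
In both cases \eqref{entr} reads $\dot{\hat\eta}-\diver(\kappa\nabla\ln\theta)=\hat\sigma$.

We shall often use that $0\le g_e\le g\le C(1+\theta)^\beta$, that $g'$ is bounded, and that $g(\theta)/\theta$ is positive and nonincreasing. We also use that $\tr\bB\le C(1+\psi)$ and $-C\tau\le\tr\bH\le C(\tau+R)$.

\subsection{Reformulation of the rate-type equation and the notion of solution}

As in \cite{Mas,BLW}, we replace \eqref{Beq} by an equation for $\bF$:
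\begin{equation}\label{Feq}
\dot\bF=\nabla\bv\,\bF-\bM(\theta,\bF),\qquad
\bM(\theta,\bF):=\frac{\tau}{2}(\bF\bF^T\bF-\bF)+\frac{\alpha}{2}(\bF-\bF^{-T}).
\end{equation}
It implies \eqref{Beq}, because $\bM\bF^T+\bF\bM^T=\bH$. We write $\GL$ for the set of $3\times3$ matrices with positive determinant and $\PD$ for the symmetric positive definite ones.

\begin{defn}\label{defsol}
A triple $(\bv,\theta,\bF)$ with $\theta>0$ and $\det\bF>0$ almost everywhere is a \emph{weak solution} if, for some $p>1$,
\begin{gather*}
\bv\in C_w([0,T];L^2_{\bn,\diver})\cap L^p(0,T;W^{1,p}_{\bn,\diver}),\qquad\bF\in C([0,T];L^2)\cap L^4(Q_T),\\
e,\ \ln\theta,\ \psi(\bB)\in L^\infty(0,T;L^1),\qquad\ln\theta\in L^2(0,T;W^{1,2}),\qquad R\in L^1(Q_T),
\end{gather*}
and the following relations hold, every term being Lebesgue integrable:
\begin{gather}
\int_{Q_T}\bv\cdot\partial_t\bw+(\bv\otimes\bv-2\nu\bD-2g\bB):\nabla\bw-\gamma\int_0^T\!\!\int_{\partial\Omega}\bv\cdot\bw=-\int_\Omega\bv_0\cdot\bw(0),\label{wv}\\
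\int_{Q_T}f(\bF)(\partial_t\varphi+\bv\cdot\nabla\varphi)+f'(\bF):(\nabla\bv\,\bF-\bM)\varphi=-\int_\Omega f(\bF_0)\varphi(0),\label{wF}\\
\int_{Q_T}\hat\eta\,\partial_t\varphi+(\hat\eta\bv-\kappa\nabla\ln\theta)\cdot\nabla\varphi+\hat\sigma\varphi\le-\int_\Omega\hat\eta_0\varphi(0)\qquad\text{if }\varphi\ge0,\label{weta}\\
-\int_{Q_T}E\,\partial_t\varphi+\gamma\int_0^T\!\!\int_{\partial\Omega}|\bv|^2\varphi\le\int_\Omega E_0\varphi(0)\qquad\text{if }\varphi=\varphi(t)\ge0,\label{wE}\\
\esslim_{t\to0+}\big(\|\bv(t)-\bv_0\|_2+\|\theta(t)-\theta_0\|_1+\|\bF(t)-\bF_0\|_2\big)=0.\label{wic}
\end{gather}
Here $\bw\in C^1_c([0,T);W^{1,\infty}_{\bn,\diver})$, $\varphi\in C^1_c([0,T)\times\overline\Omega)$ and $f\in C^1_c(\GL)$ are arbitrary.
\end{defn}

Identity \eqref{wF} is the renormalised form of \eqref{Feq}. The solutions that we construct satisfy \eqref{Feq} along almost every particle path. They therefore satisfy it in distributions whenever $\nabla\bv\,\bF\in L^1(Q_T)$. For the same reason, \eqref{weta} is equivalent to the inequality for $\eta$ whenever $\bv\ln\det\bB\in L^1(Q_T)$. Both conditions hold if $\beta=0$.

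\subsection{Novelty and bibliographical remarks}

The compactness mechanism for the isothermal Giesekus model is due to Masmoudi \cite{Mas}. Complete existence proofs were given in \cite{BLLM} in two dimensions and in \cite{BLM} in three.

For heat-conducting fluids, Bathory, Bul\'{\i}\v{c}ek and M\'alek \cite{BBM} treat $g=\mu\theta$. They need stress diffusion, a growing conductivity and a superquadratic relaxation term, so the Giesekus model is not covered. In the plane, Bul\'{\i}\v{c}ek and Wo\'znicki \cite{BW} prove existence for constant $g$, and weak sequential stability for bounded $g$ with $\tau\sim1+\theta$. Related models are studied in \cite{BMS} (sequential stability for a kinetic model), \cite{WXY} (data of small energy) and \cite{Wi} (generalised solutions for solids).

The closest work is \cite{BLW}. Part (A) appears to be the first large-data existence result without stress diffusion in which $g$ is unbounded. It also adds to \cite{BLW} when the coefficients are bounded, since only a global energy inequality is obtained there. Moreover, the proof in \cite{BLW} is written for $\alpha=0$ and uses $g'(\theta)=O(\theta^{-1-\delta})$ and $\ln\det\bB_0\in L^2$.

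We take from \cite{BW,BLW} the rescaled entropies and the argument for the convergence of the temperatures. We take from \cite{Mas,BLM} the idea of combining an effective viscous flux relation with Gronwall's lemma. The new difficulty is that, for unbounded $g$, the velocity gradient and the stress are only slightly better than integrable. We deal with it in three steps.
\begin{itemize}
\item We show that $|\bB-\bI||\bD|$ is integrable even though $\bD$ need not be square integrable (Proposition~\ref{diss}).
\item We prove the effective viscous flux inequality pointwise, for Young measures, from $L^p$ bounds with any $p>1$ (Lemma~\ref{flux}).
\item We apply Gronwall's lemma along single particle paths to the Bures--Wasserstein distance \cite{BJL}. This also handles the non-monotone term $\bF^{-T}$ in \eqref{Feq}. The same distance was used in \cite{DPT} to study the stability of steady Giesekus flows.
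\end{itemize}

One would most like to have the theorem of \cite{BLW} for all concave $g$ with the other coefficients bounded. Part (B) disproves this statement, since the solutions of \cite{BLW} have $\theta\in L^q(Q_T)$ for $q<5/3$. The obstruction is an initial layer in which the deviatoric stress is not integrable. It does not rule out existence for bounded data or in a weaker sense. We do not know whether \eqref{Ar} is optimal. The case of unbounded sublinear $g$ with bounded $\nu\tau$ also remains open.

\subsection{Notation, structure of the paper, and auxiliary tools}

The subscript $\bn$ on a function space indicates zero normal trace, and the subscript $\diver$ indicates zero divergence. Smooth compactly supported solenoidal fields are dense in $L^q_{\bn,\diver}$ for $1<q<\infty$, see \cite[Section III.2]{Ga}. We write $\bA^s$ for the symmetric part of $\bA$ and $\dev\bA$ for its traceless part. The operator $J_k$ is the convolution in $x$ with a smooth, even, nonnegative kernel of unit mass supported in $\{|x|<1/k\}$. Functions are extended by zero where necessary.

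Section~\ref{S2} contains the estimates and the sequential stability for a regularised system. Section~\ref{S3} solves that system and completes the proof of (A). Section~\ref{S4} proves (B).

We use the fundamental theorem on Young measures \cite{Ball}. Let $z_k$ map $Q_T$ into an open subset $Z$ of a Euclidean space. Suppose that $\int_{Q_T}\Psi(z_k)$ is bounded for some $\Psi\ge0$ with compact sublevel sets in $Z$. Then a subsequence generates a family of probability measures on $Z$, whose averages we denote by $\av{\cdot}$. For a Carath\'eodory function $f$, we have $f(\cdot,z_k)\rightharpoonup\av f$ in $L^1$ if this sequence is equi-integrable, and $\liminf\int f(\cdot,z_k)\ge\int\av f$ if $f\ge0$. The measures are Dirac masses exactly when $z_k$ converges in measure. The variables of integration inside $\av{\cdot}$ are written $\vartheta,\sB,\sL,\sS$.

\begin{prop}[{\cite[Lemma 5.1]{Li}}]\label{lions}
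Let $z_k\rightharpoonup z$ in $L^p(Q_T)$, $p>1$, with $\partial_tz_k$ bounded in $L^1(0,T;W^{-1,1})$. Let $\phi_k\rightharpoonup^*\phi$ in $L^\infty(Q_T)$, with $\nabla\phi_k$ bounded in $L^2(Q_T)$. Then $z_k\phi_k\to z\phi$ in distributions.
\end{prop}

The next statement is the DiPerna--Lions--Ambrosio theory \cite{DL,Am,AC}, applied to the zero extension of $\bv$. This extension is solenoidal and belongs to $L^1(0,T;BV(\R^3))$.

\begin{prop}\label{flow}
Let $\bv\in L^1(0,T;W^{1,1}_{\bn,\diver})$. There is a flow $X$ such that $X(\cdot,y)$ is an integral curve of $\bv$ starting at $y$ for almost every $y$, and each $X(t,\cdot)$ is a measure-preserving bijection of $\Omega$ up to null sets. If $z,z_0$ are bounded and $h\in L^1(Q_T)$, then
\[
\int_{Q_T}z(\partial_t\varphi+\bv\cdot\nabla\varphi)+h\varphi=-\int_\Omega z_0\varphi(0)\quad\text{for all }\varphi\in C^1_c([0,T)\times\overline\Omega)
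\]
if and only if $z(t,X(t,y))=z_0(y)+\int_0^th(t',X(t',y))\,dt'$ for almost every $(t,y)$.
\end{prop}

The following lemma takes the place of the biting-limit theorem of \cite{BLM}, which requires $L^2$ bounds. Its proof uses Tartar's commutation argument \cite{Ta} and a truncation as in \cite{FMP}.

\begin{lem}\label{flux}
Let $1<p<2$ and $\nu_0>0$. Assume that $\bv_k\to\bv$ and $\bN_k\to\bN$ strongly in $L^p(Q_T)$, and that $\nabla\bv_k\rightharpoonup\nabla\bv$ and $\bS_k\rightharpoonup\bS$ weakly in $L^p(Q_T)$. Assume that $\diver\bv_k=0$ and
\[
\curl\big(\partial_t\bv_k-\nu_0\Delta\bv_k-\diver(J_k\bS_k-\bN_k)\big)=0\quad\text{in }Q_T .
\]
Let $(\bS_k,J_k\nabla\bv_k)$ generate a Young measure in the variables $(\sS,\sL)$, with $\av{|\sS|^2}<\infty$ almost everywhere. Then, with $\tL:=\sL-\nabla\bv$,
\[
\nu_0\av{|\tL|^2}+\av{\sS:\tL}\le0\quad\text{almost everywhere in }Q_T.
\]
\end{lem}

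\begin{proof}
Let $\mathcal T$ be the Fourier multiplier on matrix fields over $\R\times\R^3$ with symbol
\[
\mathfrak m(\omega,\bxi)\bA:=\frac{|\bxi|^2}{i\omega+\nu_0|\bxi|^2}\Big(\bI-\frac{\bxi\otimes\bxi}{|\bxi|^2}\Big)\bA\,\frac{\bxi\otimes\bxi}{|\bxi|^2},
\]
and let $\mathcal T_k:=J_k\mathcal TJ_k$. These operators are uniformly bounded on every $L^m(\R^4)$, $1<m<\infty$, by maximal regularity for the heat equation and the boundedness of the Riesz transforms. The symbol is an orthogonal projection times a scalar $c$ with $\operatorname{Re}c=\nu_0|c|^2$. Hence, for $\bY\in L^2(\R^4)$,
\begin{equation}\label{pos}
\int\bY:\mathcal T_k\bY=\nu_0\int|\mathcal TJ_k\bY|^2\ge\nu_0\int|\mathcal T_k\bY|^2 .
\end{equation}

\emph{Representation.} Let $\bz_k$ solve the Stokes system in $\R^3$ with viscosity $\nu_0$, zero initial value and force $\diver(J_k\bS_k-\bN_k)$. Then $\nabla\bz_k=-\mathcal T(J_k\bS_k-\bN_k)$, and $\bz_k$ converges in $L^p(Q_T)$ by the Aubin--Lions lemma. The vorticity of $\bv_k-\bz_k$ solves the heat equation in $Q_T$ and converges weakly in $L^p$. It therefore converges locally with all derivatives. Since $-\Delta(\bv_k-\bz_k)=\curl\curl(\bv_k-\bz_k)$, the gradient of $\bv_k-\bz_k$ converges strongly in $L^p_{\rm loc}(Q_T)$. Applying $J_k$ and writing $\bZ_k:=\bS_k-\bS$, we obtain
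\begin{equation}\label{rep}
J_k\nabla\bv_k-\nabla\bv+\mathcal T_k\bZ_k\to0\quad\text{in }L^p_{\rm loc}(Q_T).
\end{equation}

\emph{Commutation.} Let $\varphi\in C_c^\infty(\R^4)$. In Fourier variables, the commutator $[\mathcal T,\varphi]$ has the kernel $\hat\varphi(z-z')(\mathfrak m(z)-\mathfrak m(z'))$. The symbol is continuous away from the origin and invariant under parabolic dilations. Thus $\mathfrak m(z)-\mathfrak m(z')\to0$ as $|z|\to\infty$, uniformly for bounded $z-z'$. By Schur's test, $[\mathcal T,\varphi]$ is a norm limit of Hilbert--Schmidt operators. It is therefore compact on $L^2$ and, by interpolation, on $L^p$.

Since $\|[J_k,\varphi]\|\le C/k$ and $J_k\bZ_k\rightharpoonup0$, we get $[\mathcal T_k,\varphi]\bZ_k\to0$ in $L^p$. Now fix $m\in(1,p)$ and a measurable set $O\subset Q_T$. Approximating $1_O$ by $\varphi$ in $L^{mp/(p-m)}$ gives
\begin{equation}\label{comm}
\mathcal T_k(1_O\bZ_k)-1_O\mathcal T_k\bZ_k\to0\quad\text{in }L^m(\R^4).
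\end{equation}

\emph{Truncation.} Suppose that $\av{|\sS-\bS|^2}$ is bounded on $O$. Put $\bY_k:=1_O\bZ_k\min\{1,M_k/|\bZ_k|\}$, where $M_k\to\infty$ so slowly that $\limsup\int|\bY_k|^2\le\int_O\av{|\sS-\bS|^2}$. Then $\bY_k-1_O\bZ_k\to0$ in $L^m$. By \eqref{rep} and \eqref{comm}, the pair $(\bY_k,\mathcal T_k\bY_k)$ generates on $O$ the law of $(\sS-\bS,-\tL)$.

The choice of $M_k$ now forces $|\bY_k|^2$ to be equi-integrable. Since $\mathcal T_k\bY_k$ is bounded in $L^2$, the product $\bY_k:\mathcal T_k\bY_k$ is equi-integrable as well. Passing to the limit in \eqref{pos}, we find
\[
-\int_O\av{(\sS-\bS):\tL}\ge\nu_0\int_O\av{|\tL|^2}.
\]
As $\av{\tL}=0$ and $O$ is arbitrary, the lemma follows.
\end{proof}

The last tool concerns the squared Bures--Wasserstein distance between $\bB$ and $\bG\bG^T$.

\begin{lem}\label{bures}
For $\bB\in\PD$ and $\bG\in\GL$, let $\bF:=\bG^{-T}(\bG^T\bB\bG)^{1/2}$ and $\Phi(\bB,\bG):=|\bF-\bG|^2$. Then $\bF\bF^T=\bB$, the function $\Phi$ is smooth, and for all $\theta>0$ and all matrices $\bL,\bL_0$,
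\begin{multline*}
\partial_\bB\Phi:\big(\bL\bB+\bB\bL^T-\bH(\theta,\bB)\big)+\partial_\bG\Phi:\big(\bL_0\bG-\bM(\theta,\bG)\big)\\
\le(2|\bL_0^s|+\tau(\theta))\Phi+2(\bL-\bL_0):(\bB-\bG\bF^T).
\end{multline*}
\end{lem}

\begin{proof}
The first two claims are clear. Since $\bG^T\bF\in\PD$, the matrix $\bF$ is the closest one to $\bG$ among all $\tilde\bF$ with $\tilde\bF\tilde\bF^T=\bB$. Hence, for any $\bA,\bA_0$ and small $t$,
\[
\Phi\big((\bF+t\bA)(\bF+t\bA)^T,\bG+t\bA_0\big)\le|\bF-\bG+t(\bA-\bA_0)|^2,
\]
with equality at $t=0$. The derivatives at $t=0$ therefore agree. Taking $\bA=\bL\bF-\bM(\theta,\bF)$ and $\bA_0=\bL_0\bG-\bM(\theta,\bG)$, we see that the left-hand side of the claim equals
\[
2(\bF-\bG):\bL_0(\bF-\bG)+2(\bL-\bL_0):(\bB-\bG\bF^T)-2(\bF-\bG):\big(\bM(\theta,\bF)-\bM(\theta,\bG)\big).
\]
The map $\bF\mapsto\bF\bF^T\bF$ is monotone, being the gradient of the convex function $\frac14|\bF\bF^T|^2$. Moreover $\bY:=\bF\bG^{-1}\in\PD$, so that
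\[
(\bF-\bG):(\bF^{-T}-\bG^{-T})=\tr(2\bI-\bY-\bY^{-1})\le0 .
\]
Thus the term containing $\bM$ is at most $\tau\Phi$.
\end{proof}

\section{A priori estimates and weak sequential stability}\label{S2}

We work with a regularised system that has the same energy and entropy structure as the original one. Let data $(\bv_{0,k},\theta_{0,k},\bB_{0,k})$ be given such that
\begin{equation}\label{datak}
\begin{gathered}
\bv_{0,k}\to\bv_0\ \text{ in }L^2,\qquad\ln\det\bB_{0,k}\to\ln\det\bB_0\ \text{ in }L^{3/2},\\
(\theta_{0,k},\ln\theta_{0,k},\bB_{0,k},e_{0,k})\to(\theta_0,\ln\theta_0,\bB_0,e_0)\ \text{ in }L^1.
\end{gathered}
\end{equation}
Fix $M$ with $M^2>2\sup_k\int_\Omega E_{0,k}$ and put $\nu_0:=1/(2K)$. The regularisation uses the following objects.
\begin{itemize}
\item The set $\Omega_k:=\{x\in\Omega:\dist(x,\partial\Omega)>2/k\}$, a number $n_k\ge2k$, and a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
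\item The operator $A_k$ of averaging over the intersections of $\Omega$ with the cubes of a grid of mesh $1/k$.
\item The nearest-point projection $\Pi_k$ of $L^q$ onto $\mathcal C_k:=\{\bw\in V_k:\|\bw\|_2\le M\}$. Here $q=3$ if \eqref{Aalt}(i) holds and $q=2$ otherwise. The $V_k$ are increasing finite-dimensional spaces of smooth compactly supported solenoidal fields, with union dense in $L^q_{\bn,\diver}$. The map $\Pi_k$ is continuous, and $\|\Pi_k\bw\|_q\le2\|\bw\|_q$.
\end{itemize}
For a triple $(\bv,\theta,\bB)$ we set
\begin{equation}\label{defs}
\begin{gathered}
\bu:=\Pi_k\bv,\qquad\bL:=1_{\Omega_k}\nabla J_k\bv,\qquad\zeta:=1_{\Omega_k}\chi(\theta/k),\qquad P:=2\zeta(\bB-\bI):\bL,\\
\bS:=2\zeta\big((\nu-\nu_0)\bL^s+g(\bB-\bI)\big),\qquad\Xi:=2\nu_0A_k(|\bD|^2)+2\zeta(\nu-\nu_0)|\bL^s|^2 .
\end{gathered}
\end{equation}
For the regularised system, a dot means $\partial_t+\bu\cdot\nabla$, and $\bH$, $R$, $\hat R$ are evaluated at $(\min\{\theta,n_k\},\bB)$. The system is
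\begin{gather}
\int_\Omega\dot\bv\cdot\bw+(2\nu_0\bD+J_k\bS):\nabla\bw+\gamma\int_{\partial\Omega}\bv\cdot\bw=0\quad\text{for all }\bw\in W^{1,2}_{\bn,\diver},\label{kv}\\
\dot\bB=\zeta(\bL\bB+\bB\bL^T)-\bH,\label{kB}\\
\dot e-\diver(\kappa\nabla\theta)=\Xi+gP,\qquad\nabla\theta\cdot\bn=0\ \text{ on }\partial\Omega.\label{ke}
\end{gather}
A \emph{regularised solution} is a solution with data $(\bv_{0,k},\theta_{0,k},\bB_{0,k})$ such that $\bv,\theta\in W^{1,2}(Q_T)$, the functions $\theta$ and $1/\theta$ are bounded, $\bB$ is Lipschitz along the trajectories of $\bu$, and
\begin{equation}\label{psin}
\psi(\bB)\le\ln n_k .
\end{equation}
The flow of $\bu$ is of class $C^1$, so this regularity justifies the chain rules used below.

\begin{thm}\label{THMstab}
Assume \eqref{data}--\eqref{Aalt} and \eqref{datak}. Let $(\bv_k,\theta_k,\bB_k)$ be regularised solutions. Then a subsequence converges almost everywhere to $(\bv,\theta,\bF\bF^T)$, where $(\bv,\theta,\bF)$ is a weak solution. In addition:
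\begin{enumerate}
\item[\rm(a)] If $\gamma=0$ or $\beta=0$, then \eqref{wE} holds with equality. If $\beta=0$, then $\nabla\bv\in L^2(Q_T)$.
\item[\rm(b)] If $a=\beta=0$ and $\Omega$ is of class $C^{1,1}$, then the pressure $\pi$ belongs to $L^2(0,T;L^{3/2})$, and for all $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\begin{equation}\label{locE}
\int_{Q_T}E\,\partial_t\varphi+(E\bv-\bT\bv-\kappa\nabla\theta)\cdot\nabla\varphi+\int_\Omega E_0\varphi(0)=\gamma\int_0^T\!\!\int_{\partial\Omega}|\bv|^2\varphi .
\end{equation}
\end{enumerate}
\end{thm}

\subsection{A priori estimates}

In this subsection we omit the index $k$. All constants are independent of it.

\begin{prop}\label{diss}
Regularised solutions satisfy
\begin{gather}
\sup_t\big(\|\bv\|_2+\|e\|_1+\|\ln\theta\|_1+\|\psi\|_1\big)\le C,\label{est1}\\
\int_{Q_T}\frac{\Xi+gR}{\theta}+\frac{\Xi}{\theta^\beta}+R+|P|\le C,\label{est2}\\
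\int_{Q_T}\frac{\kappa|\nabla\theta|^2}{\theta^{1+b}}\le C(b)\qquad\text{for all }b\in[\beta,1],\ b>0.\label{est3}
\end{gather}
\end{prop}

\begin{proof}
We have $\int_\Omega(2\nu_0\bD+J_k\bS):\nabla\bv=\int_\Omega(\Xi+gP)$. Taking $\bw=\bv$ in \eqref{kv} and adding \eqref{ke} therefore gives
\begin{equation}\label{kE}
\int_\Omega E(t)+\gamma\int_0^t\!\!\int_{\partial\Omega}|\bv|^2=\int_\Omega E_{0,k}.
\end{equation}
Next, \eqref{kB} and \eqref{ke} yield
\begin{equation}\label{kth}
\dot\psi=P-R,\qquad(1-\theta g''\psi)\dot\theta-\diver(\kappa\nabla\theta)=\Xi+\theta g'P+g_eR .
\end{equation}
Hence \eqref{entr} holds with $\Xi$ in place of $2\nu|\bD|^2$. We integrate it and use $\eta\le\ln\theta\le\theta$. This gives the bound on $\ln\theta$, the bound on the first term in \eqref{est2}, and \eqref{est3} for $b=1$.

Where $\zeta>0$, we have $\Xi\ge\zeta\nu|\bL^s|^2$ and $R\ge\tau(\theta)|\bB-\bI|^2$. By \eqref{Aratio},
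\begin{equation}\label{key}
P^2\le4K(1+\theta)^{-\beta}\,\Xi R .
\end{equation}
Put $I_1:=\int_{Q_T}\theta^{-\beta}\Xi$ and $I_2:=\int_{Q_T}R$, so that $\int_{Q_T}|P|\le C\sqrt{I_1I_2}$. Integrating the equation for $\psi$ and using Young's inequality, we get
\begin{equation}\label{I2}
\sup_t\|\psi\|_1+I_2+\int_{Q_T}|P|\le C(1+I_1).
\end{equation}
If $\beta=1$, then $I_1$ has already been bounded and the proof is complete.

Let $\beta<1$. For $b\in[\beta,1)$ define
\[
w_b(\theta):=(1-b)\int_\theta^\infty z^{-b}g'(z)\,dz,\qquad h_b(\theta):=\theta^{1-b}g'(\theta)+w_b(\theta).
\]
By \eqref{Aratio}, $w_b$ is bounded and decreases to zero. Since $g'$ is nonincreasing, $\theta^{1-b}g'(\theta)\le Cw_b(\theta/2)$, so $h_b\ge0$ is bounded too. As $h_b'=\theta^{1-b}g''$, multiplying the second equation in \eqref{kth} by $\theta^{-b}$ gives
\[
\Big(\frac{\theta^{1-b}}{1-b}-h_b\psi\Big)^{\!\cdot}-\diver\frac{\kappa\nabla\theta}{\theta^b}
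=b\,\frac{\kappa|\nabla\theta|^2}{\theta^{1+b}}+\frac{\Xi+gR}{\theta^b}+w_b(R-P).
\]
By \eqref{kE}, it follows that
\begin{equation}\label{resc}
\int_{Q_T}b\,\frac{\kappa|\nabla\theta|^2}{\theta^{1+b}}+\frac{\Xi}{\theta^b}\le C(b)+\int_{Q_T}w_b(\theta)|P| .
\end{equation}
On $\{\theta\le N\}$ we have $|P|\le C(N)(\Xi+gR)/\theta$. Hence \eqref{resc} with $b=\beta$, together with \eqref{I2}, gives
\[
I_1\le C(N)+Cw_\beta(N)(1+I_1).
\]
For large $N$ this bounds $I_1$. The remaining claims follow from \eqref{I2} and \eqref{resc}.
\end{proof}

\begin{prop}\label{integ}
There is $p\in(1,\frac32)$ such that
\[
\theta,\quad\kappa(\theta),\quad(1+\theta)^{a+\beta},\quad|\bv|^2,\quad\nabla\bv,\quad\bS,\quad\psi,\quad e
\]
are bounded in $L^p(Q_T)$. Moreover, $\bB$ is bounded in $L^2(Q_T)$ and $\ln\theta$ in $L^2(0,T;W^{1,2})$. In case \emph{(i)} of \eqref{Aalt}, $\bv$ is bounded in $L^p(0,T;L^{3p})$ and $\ln\det\bB$ in $L^\infty(0,T;L^{3/2})$. In case \emph{(iii)}, $\ln\det\bB$ is bounded in $L^m(Q_T)$ for every $m<\infty$.
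\end{prop}

\begin{proof}
The bounds on $\bB$ and $\ln\theta$ follow directly from Proposition~\ref{diss}. Put $b:=\beta$ if $\beta>0$ and $b:=\frac1{10}$ if $\beta=0$, and let $s:=r+1-b$. By \eqref{Ar}, we have $2s>b$ and $s+\frac23>a+b$. Since $s\ge1-b$, also $3s>1$. In case (i), $s>b$. Below, $\Lambda=\Lambda(t)\ge1$ denotes various functions that are bounded in $L^1(0,T)$.

\emph{Temperature.} By \eqref{est3}, \eqref{est1} and Poincar\'e's inequality, $(1+\theta)^{s/2}$ is bounded in $L^2(0,T;W^{1,2})$. Therefore
\begin{equation}\label{thint}
\|1+\theta\|_{3s}^s\le\Lambda,\qquad\int_\Omega(1+\theta)^{s+2/3}\le\|1+\theta\|_{3s}^s\|1+\theta\|_1^{2/3}\le\Lambda .
\end{equation}
Since $s+\frac23>\max\{1,r,a+\beta\}$, this gives the first three bounds.

\emph{Velocity.} By the symmetry of $A_k$, Jensen's inequality and \eqref{est2},
\[
\int_\Omega|\bD|^2(1+A_k\theta)^{-b}\le\int_\Omega A_k(|\bD|^2)(1+\theta)^{-b}\le\Lambda .
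\]
The inequalities of H\"older and Korn then give, for $m>1$,
\begin{equation}\label{vint}
\|\bv\|_{W^{1,2m/(m+b)}}\le C\Lambda^{1/2}\|1+\theta\|_m^{b/2}.
\end{equation}
With $m=s+\frac23$, this bounds $\nabla\bv$ in $L^{2m/(m+b)}(Q_T)$, and the exponent exceeds $1$. With $m=3s$, it gives
\[
\|\bv\|_{W^{1,p_0}}\le C\Lambda^{(s+b)/(2s)},\qquad p_0:=\frac{6s}{3s+b}>\frac65 .
\]
The space $W^{1,p_0}$ embeds into some $L^m$ with $m>2$. Interpolation with $\|\bv\|_2\le C$ thus bounds $|\bv|^2$ in $L^p(Q_T)$ for $p$ close to $1$. In case (i), $p_0>\frac32$ and $(s+b)/(2s)<1$. Then $\bv$ is bounded in $L^p(0,T;W^{1,p_0})$, and hence in $L^p(0,T;L^{3p})$, for $p$ close to $1$.

\emph{Stress.} By \eqref{Acoef} and \eqref{Aratio}, $g^2/\tau\le C(1+\theta)^{a+\beta}$. Consequently
\begin{equation}\label{Sint}
|\bS|+1_{\{\theta\le n_k\}}\,g|\bB-\bI|\le C(1+\theta)^{(a+\beta)/2}\big(\theta^{-\beta}\Xi+R\big)^{1/2},
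\end{equation}
and the right-hand side is bounded in some $L^p(Q_T)$ with $p>1$.

\emph{Determinant.} Let $Z:=3\ln\max\{\tr\bB,3\}-\ln\det\bB\ge0$. Recall that $3|\bB|^2\ge(\tr\bB)^2$ and $\tr\bB\,\tr\bB^{-1}\ge9$. Where $\tr\bB>3$, equation \eqref{kB} gives
\[
\dot Z=6\zeta\frac{\bB:\bL}{\tr\bB}-\tau\Big(\frac{3|\bB|^2}{\tr\bB}-\tr\bB\Big)-\alpha\Big(\tr\bB^{-1}-\frac9{\tr\bB}\Big)\le6|\bL^s| .
\]
Elsewhere, $\dot Z=\tau(\tr\bB-3)+\alpha(3-\tr\bB^{-1})\le0$. Since $\tr\bB$ is bounded in $L^\infty(0,T;L^1)$, we obtain
\[
\sup_t\|\ln\det\bB\|_m\le C+6\int_0^T\|\bD\|_m\qquad\text{for }1\le m\le\tfrac32 .
\]
This bounds $\psi$ in $L^p(Q_T)$ and, in case (i), $\ln\det\bB$ in $L^\infty(0,T;L^{3/2})$. In case (iii), we have $|\ln\det\bB|^m\le C(m)(\tr\bB+\tr\bB^{-1})\le C(m)(1+R)$.

\emph{Internal energy.} On $\{\theta>n_k\}$, condition \eqref{psin} gives $g_e\psi\le C\theta\ln\theta$. On $\{\theta\le n_k\}$, the term $g_e\tr\bB$ is controlled by \eqref{Sint}. It remains to bound $g_e\ln\det\bB$ in some $L^p(Q_T)$. In case (i), we use $\|g_e\|_{3s/b}\le C\Lambda^{b/s}$ and $s>b$. In case (ii), $g_e$ is constant. In case (iii), we use $g_e\le C(1+\theta)$ and take $m$ large.
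\end{proof}

\subsection{Weak sequential stability}

We now prove Theorem~\ref{THMstab}. Subsequences are not relabelled, and $p>1$ is decreased when necessary.

By \eqref{kv} and Proposition~\ref{integ}, $\frac d{dt}\int_\Omega\bv_k\cdot\bw$ is bounded in $L^p(0,T)$ for every $\bw\in W^{1,\infty}_{\bn,\diver}$. Hence $\bv_k\to\bv$ in $C_w([0,T];L^2_{\bn,\diver})$. The Aubin--Lions lemma and interpolation give $\bv_k\to\bv$ in $L^{2p}(Q_T)$ and in $L^1(0,T;L^q)$.

Since $\|\bv(t)\|_2<M$, we have $\dist_{L^q}(\bv(t),\mathcal C_k)\to0$ for almost every $t$, and this distance is at most $\|\bv(t)\|_q$. Moreover $\|\bu_k-\bv_k\|_q\le\|\bv_k-\bv\|_q+\dist_{L^q}(\bv,\mathcal C_k)$ and $\|\bu_k\|_2\le M$. It follows that
\begin{equation}\label{uconv}
\bu_k\to\bv\ \text{ in }L^1(0,T;L^q)\cap L^2(Q_T),\qquad\bv_k\otimes\bu_k\to\bv\otimes\bv\ \text{ in }L^p(Q_T).
\end{equation}
Both $\nabla\bv_k$ and $\bL_k$ converge weakly to $\nabla\bv$ in $L^p(Q_T)$. By \eqref{est1}, the sequence $(\theta_k,\bB_k,\bL_k)$ generates a Young measure on $(0,\infty)\times\PD\times\R^{3\times3}$.

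\subsubsection{Almost everywhere convergence of the temperatures}

The functions $\hat\eta_k$ and $\hat\psi_k$ are bounded in $L^p(Q_T)$. They satisfy
\begin{equation}\label{khat}
\partial_t\hat\eta_k+\diver(\hat\eta_k\bu_k-\kappa\nabla\ln\theta_k)=\hat\sigma_k,\qquad
\partial_t\hat\psi_k+\diver(\hat\psi_k\bu_k)=P_k-\hat R_k,
\end{equation}
where $\hat\sigma_k$ is given by \eqref{hat} with $\Xi_k$ in place of $2\nu|\bD|^2$. All fluxes and sources in \eqref{khat} are bounded in $L^1(Q_T)$. For the flux $\bu_k\ln\det\bB_k$, which is absent in case (ii), this follows from Proposition~\ref{integ} and \eqref{uconv}.

Let $\phi(\vartheta):=\vartheta/(1+\vartheta)$, and define $\theta\in(0,\infty)$ by $\phi(\theta)=\av{\phi(\vartheta)}$. Proposition~\ref{lions} with $\phi_k=\phi(\theta_k)$ gives
\[
\big\langle(\ln\vartheta-g'(\vartheta)\hat\psi)(\phi(\vartheta)-\phi(\theta))\big\rangle=0,\qquad\big\langle\hat\psi\,(\phi(\vartheta)-\phi(\theta))\big\rangle=0 .
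\]
Combining these, we get
\[
\Big\langle\big[\ln\vartheta-\ln\theta+(g'(\theta)-g'(\vartheta))\hat\psi\big](\phi(\vartheta)-\phi(\theta))\Big\rangle=0 .
\]
Since $g'$ is nonincreasing and $\hat\psi\ge0$, the integrand is positive unless $\vartheta=\theta$. Hence $\theta_k\to\theta$ in measure, and we may assume that $\theta_k\to\theta$ and $\zeta_k\to1$ almost everywhere.

\subsubsection{Compactness of $\{\bB_k\}$}

From now on, coefficients without an index are evaluated at the limit $\theta$.

\textbf{Step 1: integrability of the Young measure.} By \eqref{est2}, the functions $\av R$ and $\nu(1+\theta)^{-\beta}\av{|\sL^s|^2}$ are integrable. In particular, $\sS:=2(\nu-\nu_0)\sL^s+2g(\sB-\bI)$ has a finite second moment almost everywhere. Lemma~\ref{flux} applies to \eqref{kv} with $\bN_k=\bv_k\otimes\bu_k$. Since $\av{\sL^s:\tL}=\av{|\tL^s|^2}\ge0$, it gives
\begin{equation}\label{EF}
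\nu_0\av{|\tL|^2}+2g\av{\sB:\tL}\le0 .
\end{equation}
We claim that
\begin{equation}\label{L1}
\theta+\av{|\sL|}+\av R+\big\langle(1+|\sB|)(|\sL^s|+|\bD|)\big\rangle+g\av{|\sB|}+g^{-1}\av{|\tL|^2}\in L^1(Q_T).
\end{equation}
Indeed, $|\bD|^2\le\av{|\sL^s|^2}$, and by \eqref{Aratio},
\[
\av{|\sB-\bI|^2}^{1/2}\av{|\sL^s|^2}^{1/2}\le C\av R+C\nu(1+\theta)^{-\beta}\av{|\sL^s|^2}.
\]
This handles the fourth term. The fifth is at most $C(g+g^2/\tau+\av R)$. The sixth is controlled by the fourth through \eqref{EF}.

\textbf{Step 2: passage to particle paths.} Let $f\in C^1_c(\PD)$. By \eqref{kB}, the material derivative of $f(\bB_k)$ is bounded by $C(1+\theta_k+|\bL_k|)$, so it is equi-integrable. We pass to the limit and apply Proposition~\ref{flow}. Along the path $X(\cdot,y)$, for almost every $y$ and almost every $t$, we obtain
\begin{equation}\label{path}
\av f(t)=f(\bB_0(y))+\int_0^t\big\langle f'(\sB):(\sL\sB+\sB\sL^T-\bH(\theta,\sB))\big\rangle .
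\end{equation}
By separability, the exceptional sets can be chosen independently of $f$. Since $X$ preserves measure, the function in \eqref{L1} is integrable in time along almost every path. Fix such a $y$.

Let $\bG(t)=\bG(t,y)$ solve the Carath\'eodory problem
\[
\bG'=\nabla\bv\,\bG-\bM(\theta,\bG),\qquad\bG(0)=\bF_0(y),
\]
with coefficients evaluated along the path. Since $\psi(\bG\bG^T)'\le C|\bD|(1+\psi(\bG\bG^T))$, the solution exists on $[0,T]$ and stays in a compact subset of $\GL$. It is unique, and it is measurable in $y$.

\textbf{Step 3: the Gronwall argument.} By the product rule, \eqref{path} gives the chain rule for $\av{f_1(\sB)f_2(\bG(t))}$. By approximation in $C^1$, the chain rule holds for $\av{f(\sB,\bG(t))}$ with any $f\in C^1$ that has compact support in $\sB$. We take $f=\Phi(\sB,\bG)\chi_n$, where $\chi_n:=\chi(\psi(\sB)/n)$. Let $\sF$ be the factor of $\sB$ from Lemma~\ref{bures}.

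We have $\Phi\le C(y)(1+\psi(\sB))$ and $\Phi(\bB_0,\bF_0)=0$. Lemma~\ref{bures} with $\bL_0=\nabla\bv$ therefore gives
\begin{multline*}
\av{\Phi\chi_n}(t)\le\int_0^t\Big\langle\chi_n\big[(2|\bD|+\tau)\Phi+2\tL:(\sB-\bG\sF^T)\big]\Big\rangle\\
+C(y)\int_0^t\Big\langle1_{\{\psi\ge n\}}\big(|\sB-\bI||\sL^s|+R\big)\Big\rangle .
\end{multline*}
All integrands are dominated thanks to \eqref{L1}, because $2|\tL||\sF|\le g^{-1}|\tL|^2+g\tr\sB$ and $\tau\Phi\le C(y)(\tau+R)$. We may thus let $n\to\infty$, and the last integral disappears.

Put $\delta(t):=\av\Phi$. Using $\av\tL=0$ and \eqref{EF}, we find
\[
2\av{\tL:(\sB-\bG\sF^T)}\le-\frac{\nu_0}g\av{|\tL|^2}+2|\bG|\big\langle|\tL||\sF-\bG|\big\rangle\le\frac g{\nu_0}|\bG|^2\delta .
\]
Consequently,
\[
\delta(t)\le\int_0^t\Big(2|\bD|+\tau+\frac g{\nu_0}|\bG|^2\Big)\delta<\infty .
\]
The coefficient is integrable along the path, so $\delta=0$.

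Define $\bF(t,X(t,y)):=\bG(t,y)$ and $\bB:=\bF\bF^T$. We have shown that the Young measure is concentrated at $\sB=\bB$. Hence $\bB_k\to\bB$ almost everywhere along a subsequence. By construction, $\bF$ solves \eqref{Feq} along almost every path, and Proposition~\ref{flow} gives \eqref{wF}.

\subsubsection{Passage to the limit and attainment of the initial data}

We now know that $\bS_k\rightharpoonup2(\nu-\nu_0)\bD+2g(\bB-\bI)$ in $L^p(Q_T)$. Thus \eqref{kv} and \eqref{uconv} give \eqref{wv}. By Vitali's theorem, $E_k\to E$ in $L^1(Q_T)$. Then \eqref{kE} and the weak convergence of the traces give \eqref{wE}, with equality if $\gamma=0$.

Consider the first equation in \eqref{khat}. We have $\hat\eta_k\to\hat\eta$ in $L^1(Q_T)$. The flux $\hat\eta_k\bu_k$ converges weakly in $L^1$ by \eqref{uconv} and Proposition~\ref{integ}. The heat flux converges because $\sqrt{\kappa(\theta_k)}$ converges strongly in $L^2$ and $\sqrt{\kappa(\theta_k)}\nabla\ln\theta_k$ converges weakly in $L^2$. For the production we use
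\[
\Xi_k\ge2\nu_0|A_k\bD_k|^2+2\zeta_k(\nu(\theta_k)-\nu_0)|\bL_k^s|^2,\qquad A_k\bD_k\rightharpoonup\bD,\quad\bL_k^s\rightharpoonup\bD .
\]
The terms that are quadratic in the gradients are lower semicontinuous, by convexity and Egorov's theorem. Fatou's lemma applies to the other terms, since $\hat R_k\ge-C(1+\theta_k)$ and $\theta_k\to\theta$ in $L^1$. This proves \eqref{weta}.

Along the paths, $\psi(\bG\bG^T)\le\psi(\bB_0)+2\int_0^T|\bB-\bI||\bD|$, and the right-hand side is integrable in $y$. Hence $\bG\in C([0,T];L^2)$ and $\psi(\bG\bG^T)\in C([0,T];L^1)$. The isometries $z\mapsto z\circ X(t,\cdot)$ depend strongly continuously on $t$. Therefore $\bF\in C([0,T];L^2)$ and $\psi(\bB)\in C([0,T];L^1)$, with the correct initial values.

Let $\Theta\in C^1(\overline\Omega)$ be positive. By the concavity of $g$,
\begin{align*}
\mathcal E_\Theta&:=e-\Theta\eta-g(\Theta)\psi-\Theta+\Theta\ln\Theta\\
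&\phantom{:}=\theta-\Theta-\Theta\ln\frac\theta\Theta+\big(g(\theta)+(\Theta-\theta)g'(\theta)-g(\Theta)\big)\psi\ \ge\ (\sqrt\theta-\sqrt\Theta)^2 .
\end{align*}
We combine \eqref{weta}, \eqref{wE}, the weak continuity of $\bv$, and the continuity of $\psi$ and $\eta-\hat\eta$ in $L^1$. This gives
\[
\esslimsup_{t\to0+}\int_\Omega\Big(\tfrac12|\bv(t)-\bv_0|^2+\mathcal E_\Theta(t)\Big)\le\int_\Omega\mathcal E_\Theta(0).
\]
To obtain \eqref{wic}, it suffices to make the right-hand side arbitrarily small. Let $\Theta$ be the truncation of $\theta_0$ to $[1/n,n]$. Then $\mathcal E_\Theta(0)$ vanishes where $\theta_0\in[1/n,n]$, and it is bounded by $e_0+|\ln\theta_0|+g'(0)\psi(\bB_0)$. Its integral thus tends to zero as $n\to\infty$. It remains to approximate this $\Theta$ almost everywhere by smooth functions with values in $[1/n,n]$.

\subsubsection{The balance of total energy}

Let $\beta=0$. Then \eqref{est2} bounds $\bv_k$ in $L^2(0,T;W^{1,2})$. The traces therefore converge strongly in $L^2((0,T)\times\partial\Omega)$, which completes the proof of (a).

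Assume also that $a=0$ and $\Omega$ is of class $C^{1,1}$. By \eqref{Sint}, $\bT_k:=2\nu_0\bD_k+J_k\bS_k$ is bounded in $L^2(Q_T)$. We construct the pressure as in \cite{BFM}. For $h$ of zero mean, let $\phi$ solve $\Delta\phi=h$ with $\nabla\phi\cdot\bn=0$, so that $\|\nabla\phi\|_{W^{1,m}}\le C\|h\|_m$ for $1<m<\infty$. Define $\pi_k(t)\in L^2$, of zero mean, by
\[
\int_\Omega\pi_kh=\int_\Omega(\bT_k-\bv_k\otimes\bu_k):\nabla^2\phi+\gamma\int_{\partial\Omega}\bv_k\cdot\nabla\phi .
\]
Since $\|\bu_k\|_2\le M$, we have $\|\pi_k\|_{3/2}\le C(\|\bT_k\|_2+\|\bv_k\|_{W^{1,2}})$. Hence $\pi_k\rightharpoonup\tilde\pi$ in $L^2(0,T;L^{3/2})$. By the Helmholtz decomposition, the left-hand side of \eqref{kv} equals $\int_\Omega\pi_k\diver\bw$ for every $\bw\in W^{1,2}_{\bn}$.

We take $\bw=\varphi\bv_k$ and add \eqref{ke} tested by $\varphi$. The result is \eqref{locE} with the energy $E_k$ and the flux $E_k\bu_k+\pi_k\bv_k-\bT_k\bv_k-\kappa(\theta_k)\nabla\theta_k$, up to the error
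\[
\int_{Q_T}2\nu_0|\bD_k|^2(A_k\varphi-\varphi)+\bS_k:\big(\varphi J_k\nabla\bv_k-J_k(\varphi\nabla\bv_k)\big)=O(1/k).
\]
Here $q=3$. The sequences $\bv_k$ and $\bu_k$ are bounded in $L^4(0,T;L^3)$, so they converge strongly in $L^3(Q_T)$. We apply \eqref{est3} and \eqref{thint} with $b=\frac1{10}$, and recall that $g_e$ is bounded. This shows that $E_k$ is bounded in $L^{3/2}(Q_T)$ and $\kappa(\theta_k)\nabla\theta_k$ in some $L^p(Q_T)$ with $p>1$. All terms therefore converge, and \eqref{locE} holds with $\pi:=\tilde\pi+2g(\theta)$. This completes the proof of Theorem~\ref{THMstab}.\qed

\section{Existence of weak solutions}\label{S3}

\begin{thm}\label{THMex}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $\gamma\ge0$. Assume \eqref{Ag}--\eqref{Aalt}. For all data satisfying \eqref{data}, there is a weak solution in the sense of Definition~\ref{defsol}. It has properties \emph{(a)} and \emph{(b)} of Theorem~\ref{THMstab}.
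\end{thm}

\begin{proof}
By Theorem~\ref{THMstab}, it suffices to construct a regularised solution for each $k$.

\smallskip\noindent\underline{Step 1: the data.} Take $\bv_{0,k}$ smooth, solenoidal and compactly supported, with $\bv_{0,k}\to\bv_0$ in $L^2$. Put $\bB_{0,k}:=\bB_0$ where $\psi(\bB_0)\le k$, and $\bB_{0,k}:=\bI$ elsewhere. By truncation and mollification, choose a positive $\theta_{0,k}\in C^\infty(\overline\Omega)$ with
\[
\|\theta_{0,k}-\theta_0\|_1+\|\ln\theta_{0,k}-\ln\theta_0\|_1+\|g_e(\theta_{0,k})-g_e(\theta_0)\|_1\le k^{-2}.
\]
Then \eqref{datak} holds. From now on $k$ is fixed, and constants may depend on it.

We use the variable $U:=\int_0^\theta\kappa$, which is comparable to $\theta\kappa(\theta)$, and denote its initial value by $U_0$. Given $\bar\bv\in C([0,T];L^q_{\bn,\diver})$ and a positive measurable function $\bar U$, with corresponding temperature $\bar\theta$, we shall define a new pair $(\bv,U)$.

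\smallskip\noindent\underline{Step 2: the tensor and the velocity.} Set $\bu:=\Pi_k\bar\bv$ and
\[
\bL:=\min\{1,M/\|\bar\bv\|_2\}\,1_{\Omega_k}\nabla J_k\bar\bv,
\]
so that $|\bL|\le C$. Evaluate $\zeta$ and all coefficients at $\bar\theta$, and solve \eqref{kB} along the trajectories of $\bu$. Since $\dot\psi\le P\le C(1+\psi)$, the solution is global and $\psi(\bB)\le C_*$. The constant $C_*$ does not depend on $\bar\bv$, $\bar U$ or $n_k$. We choose $n_k:=\max\{2k,\exp C_*\}$, which ensures \eqref{psin}.

Now $P$, $R$, $\bS$ and $\diver J_k\bS$ are bounded independently of $(\bar\bv,\bar U)$. Let $\bv$ be the unique solution of the linear problem \eqref{kv}. Since $J_k\bS$ has compact support in $\Omega$, testing the Galerkin approximations with $\partial_t\bv$ gives
\[
\|\partial_t\bv\|_{L^2(Q_T)}+\sup_t\|\bv\|_{W^{1,2}}\le C .
\]
Hence $\Xi$, formed with $\bD=(\nabla\bv)^s$, is bounded as well.

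\smallskip\noindent\underline{Step 3: the temperature.} In terms of $U$, the second equation in \eqref{kth} reads $\dot U-d\,\Delta U=f$, where
\[
d:=\frac{\kappa}{1-\theta g''\psi},\qquad f:=d\,(\Xi+\theta g'P+g_eR).
\]
We evaluate $d$ and $f$ at $\bar\theta$. Since $0<d\le\kappa(\bar\theta)$, there is $N$, independent of $(\bar\bv,\bar U)$, such that $-N\bar U\le f\le N(1+\bar U)$. We restrict $\bar U$ to the set
\[
\mathcal K:=\big\{\bar U\in L^2(Q_T):\ \exp(-Nt)\inf U_0\le\bar U\le(1+\sup U_0)\exp(2Nt)-1\big\}.
\]
On $\mathcal K$, the coefficient $d$ is bounded above and below. Let $U$ solve the Neumann problem
\begin{equation}\label{lin}
d^{-1}\big(\dot U+NU-f-N\bar U\big)=\Delta U,\qquad U(0)=U_0 .
\end{equation}
Testing with $\partial_tU$ requires no regularity of $d$. It gives existence by Galerkin's method, uniqueness, and a uniform bound in $W^{1,2}(Q_T)$.

Since $0\le f+N\bar U\le2N(1+\bar U)$, the two functions of $t$ that define $\mathcal K$ are a subsolution and a supersolution of \eqref{lin}. If $d$ is smooth, the weak maximum principle gives $U\in\mathcal K$. The general case follows by approximating $d$ almost everywhere, using the uniform bound and uniqueness.

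\smallskip\noindent\underline{Step 4: the fixed point.} The map $(\bar\bv,\bar U)\mapsto(\bv,U)$ sends $C([0,T];L^q_{\bn,\diver})\times\mathcal K$ into a compact subset of itself. To check continuity, take a convergent sequence of arguments. The flows of $\bu$ converge uniformly and preserve measure. Hence the coefficients of \eqref{kB}, composed with these flows, converge in measure, and so does $\bB$. The energy estimate for differences shows that $\bv$ converges in $L^2(0,T;W^{1,2})$. Then $d$ and $f$ converge boundedly in measure, and $U$ converges by uniqueness for \eqref{lin}.

Schauder's theorem provides a fixed point. As long as $\|\bv(t)\|_2\le M$, it solves \eqref{kv}--\eqref{ke}, and then \eqref{kE} gives $\|\bv(t)\|_2^2\le2\int_\Omega E_{0,k}<M^2$. By continuity, this holds on all of $[0,T]$. The fixed point is therefore a regularised solution.
\end{proof}

\section{Non-existence for constant coefficients}\label{S4}

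In this section $\Omega$ is the unit ball, $g(\theta)=\theta$, $\nu=\tau=\kappa=1$, $\alpha=0$ and $\gamma\ge0$. Thus $e=\theta$, $\hat\eta=\ln\theta-|\bF|^2$ and $\hat\sigma=|\nabla\ln\theta|^2+2|\bD|^2/\theta+2\bF:\bM(\bF)$. For a radial function $\lambda_0\in L^1(\Omega)$ with $\lambda_0\ge1$, we consider the data
\begin{equation}\label{rad}
\bv_0=0,\qquad\theta_0=\lambda_0,\qquad\bF_0=\bI+(\sqrt{\lambda_0}-1)\frac{x\otimes x}{|x|^2}.
\end{equation}
They satisfy \eqref{data}, and even $\ln\det\bF_0\in L^m(\Omega)$ for all $m<\infty$.

\begin{thm}\label{THMnon}
There is a radial $\lambda_0\in L^1(\Omega)$, $\lambda_0\ge1$, such that for all $T>0$ and $q>3/2$ there is no weak solution with data \eqref{rad} and $\theta\in L^1(0,T;L^q)$.
\end{thm}

The idea is that a hot spot of radius $\rho$ survives for a time of order $\rho^2$, while a large stretch inside it relaxes like $1/t$. This makes $\int\theta|\dev\bB|$ logarithmically large. We superpose such spots and show that every weak solution has to follow them.

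Let $\bar\lambda_0\ge1$ be smooth, radial, and equal to $1$ near the origin and near $\partial\Omega$. Let $\Theta$ solve the heat equation with the Neumann condition and $\Theta(0)=\bar\lambda_0$. Put
\begin{equation}\label{rest}
\lambda:=1+\frac{(\bar\lambda_0-1)\exp(-t)}{1+(\bar\lambda_0-1)(1-\exp(-t))},\qquad\bG:=\bI+(\sqrt\lambda-1)\frac{x\otimes x}{|x|^2}.
\end{equation}
Then $\Theta\ge1$ and $\bG$ are smooth, and $\partial_t\bG=-\bM(\bG)$. The field $\Theta(\bG\bG^T-\bI)$ has compact support, and its divergence is a radial vector field, hence a gradient. Therefore
\begin{equation}\label{equil}
\int_\Omega\Theta\,\bG\bG^T:\nabla\bw=0\qquad\text{for all }\bw\in W^{1,1}_{\bn,\diver},
\end{equation}
and $(0,\Theta,\bG)$ is a solution at rest. We compare weak solutions with it by the relative energy method of \cite{FN}. Set
\[
\ell:=\ln\frac\theta\Theta,\qquad\bW:=\bF-\bG,\qquad\mathcal E:=\int_\Omega\tfrac12|\bv|^2+(\theta-\Theta-\Theta\ell)+|\bW|^2 .
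\]

\begin{lem}\label{stab}
Let $q>3/2$. There is $C=C(\bar\lambda_0,q)$ with the following property. Suppose that a weak solution has data \eqref{rad} with $\|\lambda_0\|_1\le2|\Omega|$, and that $\int_0^{t_1}\|\theta\|_q\le1$ for some $t_1\le\min\{1,T\}$. Then $\mathcal E(t)\le C\mathcal E(0)$ for almost every $t\in(0,t_1)$.
\end{lem}

\begin{proof}
Inequalities \eqref{wE} and \eqref{weta} with $\varphi=\varphi(t)$ give $\mathcal E\le C$ on $(0,t_1)$. Choose $\chi_0\in C_c^\infty(\GL;[0,1])$ equal to $1$ near the range of $\bG$ over $[0,1]\times\overline\Omega$. Put
\[
f(\bF):=\chi_0(\bF)\bF,\qquad\Psi:=|\bF|^2-2f(\bF):\bG+|\bG|^2 .
\]
Then $\Psi$ is comparable to $|\bW|^2$. Hence $\mathcal E$ is comparable to $\mathcal E^*:=\int_\Omega\big(E-\Theta-\Theta(\ell-\Psi)\big)$.

We test \eqref{weta} with $\Theta$, test \eqref{wF} for the components of $f$ with $2\Theta\bG$, and use \eqref{wE}. Since $\int_\Omega\Theta$ is constant and $\int_\Omega(\ell\,\partial_t\Theta+\nabla\ell\cdot\nabla\Theta)=0$, we obtain
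\begin{multline*}
\mathcal E^*(t)+\int_0^t\!\!\int_\Omega\Theta\Big(|\nabla\ell|^2+\frac{2|\bD|^2}\theta+2\mathcal N\Big)\le\mathcal E^*(0)+\int_0^t\!\!\int_\Omega\Psi\,\partial_t\Theta-(\ell-\Psi)\,\bv\cdot\nabla\Theta\\
-2\int_0^t\!\!\int_\Omega\Theta\Big((f(\bF)-\bG):(\bv\cdot\nabla\bG)+f'(\bF)[\nabla\bv\,\bF]:\bG\Big),
\end{multline*}
where
\[
\mathcal N:=\bF:\bM(\bF)-f'(\bF)[\bM(\bF)]:\bG-(f(\bF)-\bG):\bM(\bG).
\]
For small $|\bW|$ we have $\mathcal N=\bW:(\bM(\bF)-\bM(\bG))$, and in general $\mathcal N\ge c|\bF|^4-C$. Hence $\mathcal N\ge c|\bW|^4-C|\bW|^2$. Similarly,
\[
\big|f'(\bF)[\nabla\bv\,\bF]:\bG-\bG\bG^T:\nabla\bv\big|\le C|\nabla\bv|\min\{1,|\bW|\}.
\]
Put $\mathcal D:=\int_\Omega\big(|\nabla\ell|^2+|\bD|^2/\theta+|\bW|^4\big)$. By \eqref{equil} and Young's inequality,
\begin{equation}\label{rel}
\mathcal E(t)+\int_0^t\mathcal D\le C\mathcal E(0)+C\int_0^t\Big(\mathcal E+\|\ell\|_2^2+\int_\Omega|\nabla\bv|\min\{1,|\bW|\}\Big).
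\end{equation}

Note that $\theta-\Theta-\Theta\ell\ge c\min\{|\ell|,\ell^2\}$. We apply $\|z\|_2^2\le\varepsilon\|\nabla z\|_2^2+C_\varepsilon\|z\|_1^2$ to $z=(|\ell|-1)_+$ and use $\mathcal E\le C$. This gives $\|\ell\|_2^2\le\varepsilon\mathcal D+C_\varepsilon\mathcal E$.

For the last term in \eqref{rel}, let $O:=\{\ell>1\}$. Then $\|\theta1_O\|_1\le C\mathcal E$ and $|O|^{1/3}\le\|\ell\|_6^2\le C(\mathcal D+\mathcal E)$. Define $m$ by $\frac2m=1+\frac1q+\frac13$. Since $q>\frac32$, we have $m>1$, and H\"older's inequality gives
\[
\|\theta1_O\|_m^2\le\|\theta1_O\|_1\|\theta\|_q|O|^{1/3}\le C\|\theta\|_q\,\mathcal E(\mathcal D+\mathcal E).
\]
In a ball, $\nabla\bv=\mathcal G\bD+\bA$, where $\mathcal G$ is a linear operator bounded on every $L^p$, $1<p<\infty$, and $\bA$ is a constant matrix with $|\bA|\le C\|\bv\|_1$; see \cite{Re}. We split $\bD$ according to $O$, and use that $\theta\le C$ outside $O$. Then
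\begin{align*}
\int_\Omega|\nabla\bv|\min\{1,|\bW|\}&\le C\big(\|\bD1_{\Omega\setminus O}\|_2+\|\bv\|_2\big)\|\bW\|_2+C\|\bD1_O\|_{2m/(m+1)}\\
&\le C(\mathcal D+\mathcal E)^{1/2}\mathcal E^{1/2}+C\mathcal D^{1/2}\|\theta1_O\|_m^{1/2}\\
&\le\varepsilon\mathcal D+C_\varepsilon(1+\|\theta\|_q)\mathcal E .
\end{align*}
The claim now follows from \eqref{rel} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMnon}]
Fix a smooth radial function $\phi$ with $0\le\phi\le1$, compactly supported in $\{0<|x|<1\}$ and equal to $1$ on $A:=\{\frac13\le|x|\le\frac23\}$. We take
\[
\lambda_0:=1+\sum_{j=1}^\infty\epsilon_j\rho_j^{-3}\phi(x/\rho_j),\qquad0<\rho_j<\epsilon_j\le2^{-j},
\]
with parameters chosen below. Let $(\Theta_j,\lambda_j,\bG_j)$ be the solution at rest associated with the $j$-th partial sum, and let $\mathcal E_j$ be the corresponding relative energy. Then $\mathcal E_j(0)\le C\sum_{i>j}\epsilon_i$. Put $O_j:=(0,\rho_j^2)\times\rho_jA$.

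Comparing $\Theta_j$ with the Dirichlet heat flow in the ball of radius $\rho_j$ and rescaling, we get $\Theta_j\ge c\epsilon_j\rho_j^{-3}$ on $O_j$. By \eqref{rest}, $\lambda_j-1\ge c/t$ on the part of $O_j$ where $t\ge\rho_j^3/\epsilon_j$. Therefore, with an absolute constant $c>0$,
\begin{equation}\label{log}
\int_{O_j}\Theta_j|\dev(\bG_j\bG_j^T)|\ge c\,\epsilon_j\ln\frac{\epsilon_j}{\rho_j}.
\end{equation}

We choose the parameters inductively, starting from $\epsilon_1=\frac12$. Given $\epsilon_j$, take $\rho_j$ so small that the right-hand side of \eqref{log} is at least $2j$. Put $q_j:=\frac32+\frac1j$. By Lemma~\ref{stab} and Fatou's lemma, there is $\delta_j\in(0,1)$, depending only on the parameters chosen so far, with the following property. If $\sum_{i>j}\epsilon_i\le\delta_j$, then every weak solution with $T\ge\rho_j^2$ and $\int_0^{\rho_j^2}\|\theta\|_{q_j}\le1$ satisfies
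\begin{equation}\label{big}
\int_{O_j}\theta|\dev\bB|\ge j .
\end{equation}
We then set $\epsilon_{j+1}:=2^{-j-1}\min\{\delta_1,\dots,\delta_j\}$. This guarantees that $\sum_{i>j}\epsilon_i\le\delta_j$ for every $j$.

Suppose that a weak solution with $\theta\in L^1(0,T;L^q)$ exists for some $T>0$ and $q>\frac32$. Since $\rho_j\to0$, inequality \eqref{big} holds for all large $j$. Thus $\theta\dev\bB$ is not integrable near $(t,x)=(0,0)$.

On the other hand, $\theta\bB:\nabla\bw$ is integrable for every test function $\bw$ in \eqref{wv}. Near $(0,0)$, the gradient $\nabla\bw$ can be any constant traceless matrix. Hence $\theta\dev\bB$ is integrable there, which is a contradiction.
\end{proof}

\end{document}
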